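\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Reconstruction from unlabeled distances in $\ell_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A framework is reconstructible if the unordered list of its edge lengths
determines both the graph and the position of the vertices. We study this
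property in $\ell_p^d$, for integers $p\geq3$ and $d\geq2$, by recovering the
summands of a join from its second fundamental form. We prove that $n\geq3$
generic points are determined by their unlabeled distances if and only if
$n\geq 2d+1$. For $p$ even we show that a generic framework is reconstructible
if and only if it is globally rigid and its graph is $3$-connected.
\end{abstract}

\maketitle

\section*{Introduction}

Distance geometry asks to recover a set of points from some of their mutual
distances. In the labeled version of the problem one knows which pair of points
each distance belongs to, and uniqueness of the solution is called global
rigidity. In the unlabeled version only the list of numbers is given. Then the
graph of the measured pairs is itself one of the unknowns.

For generic points of the Euclidean space of dimension $d\geq2$ the labels turn
out to be superfluous. Mireille Boutin and Gregor Kemper, \cite{BK}, proved this
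for the complete list of distances among $n\geq d+2$ points. Gortler, Theran and
Thurston, \cite{GTT}, extended the result to all globally rigid graphs on at
least $d+2$ vertices. Garamv\"olgyi, Gortler and Jord\'an, \cite{GGJ}, showed
that among generic frameworks not even the number of vertices has to be known.

Rigidity for the norm $\|z\|_p=(\sum|z_k|^p)^{1/p}$ on $\R^d$ has been studied
since the work of Kitson and Power, \cite{KP} \cite{DKN} \cite{DHN}. For $p$
even, global rigidity in this space $\ell_p^d$ was related to the
identifiability of secant varieties in \cite{CMNT}. Sugiyama and Tanigawa,
\cite{ST}, deduced a sufficient condition in terms of stresses and characterized
the globally rigid graphs in the plane. They left open the extension of this
connection to odd $p$. These papers deal with labeled lengths. As far as we know
the unlabeled problem was open for every $p\neq2$, even for complete graphs.

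In this paper we solve it for complete graphs and every integer $p\geq 3$, see
Theorem~\ref{thm:points}.

\begin{theorem}
Let $p\geq3$, $d\geq2$ and $n\geq3$ be integers. A generic set of $n$ points of
$\ell_p^d$ is determined up to isometry by the unordered list of its distances
if and only if $n\geq2d+1$.
\end{theorem}

For $p$ even we treat arbitrary graphs, see Theorem~\ref{thm:even}. The
definitions are collected in section~\ref{sec:notation}.

\begin{theorem}
Let $p\geq4$ be even and $d\geq2$. A generic framework in $\ell_p^d$ with at
least three vertices is reconstructible from its unlabeled edge lengths if and
only if it is globally rigid and its graph is $3$-connected.
\end{theorem}

The second condition cannot be dropped. Hence in $\ell_p^d$, unlike in Euclidean
space, the labels can carry information. In the plane the theorem becomes a
purely combinatorial criterion. We also show that the lengths of a generic
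globally rigid framework determine the number of vertices, the dimension $d$ and
the even exponent $p$.

For $p$ odd we prove that the stress condition of \cite{ST} still implies global
rigidity, in every dimension, and that together with $3$-connectivity it implies
reconstructibility. We do not prove the converse for odd $p$. Nor do we give a
combinatorial description of global rigidity for $d\geq3$, where even the
conjecture of \cite{KP} on local rigidity is open.

As in \cite{GTT}, the plan is to descend to frameworks on a line and then to
apply Whitney's theorem on cycle matroids. The Euclidean descent uses the linear
images of a framework, and it is not available here. We use instead that the
$p$-th powers of the lengths form a point of a join with one summand for each
coordinate, together with the following general fact, see
Theorem~\ref{thm:join} and Corollary~\ref{cor:torelli}.

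\begin{theorem}
Let $X$ be a cone that is not $h$-tangentially weakly defective. If
$\Sec_h(X)=\Sec_k(Y)$ for a cone $Y$, then $k$ divides $h$ and
$Y=\Sec_{h/k}(X)$.
\end{theorem}

Section~\ref{sec:main} contains the results on joins. In
section~\ref{sec:application} we apply them to frameworks, first under the
stress condition, then for even exponents, and finally to complete graphs.

\section{Notation}\label{sec:notation}

Varieties are complex. A \emph{cone} is an irreducible closed subvariety
$X\neq\{0\}$ of a vector space $W$ that is stable under scalar multiplication.

\begin{dfn}
The \emph{join} $J=X_1+\dots+X_h$ of cones in $W$ is the closure of the set of
sums $y=y_1+\dots+y_h$ with $y_i\in X_i$. If all the $X_i$ equal $X$ we write
$\Sec_h(X)$. The decomposition $y=\sum y_i$ is \emph{regular} if $y$ is a smooth
point of $J$, each $y_i$ is a nonzero smooth point of $X_i$, and
$$T_yJ=T_{y_1}X_1+\dots+T_{y_h}X_h.$$
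\end{dfn}

By Terracini Lemma, see \cite{CC1}, general points $y_i$ give a regular
decomposition.

Let $y$ be a smooth point of a cone $X$ and let $\omega\in W^*$ vanish on
$T_yX$. Then $y$ is a critical point of $\omega_{|X}$. We denote its Hessian by
$B^X_{y,\omega}$. This symmetric bilinear form on $T_yX$ is the second
fundamental form in the direction $\omega$. If $\psi$ is a holomorphic map from
a manifold to $X$ and $\psi(m)=y$, then the Hessian of $\omega\circ\psi$ at $m$
is the pull back of $B^X_{y,\omega}$ by $d\psi$. Taking for $\psi$ the
multiplication by $t\neq0$ we get
\begin{equation}\label{eq:scale}
B^X_{ty,\omega}=t^{-1}B^X_{y,\omega}.
\end{equation}
Since $\omega_{|X}$ is critical at all the points $ty$, the vector $y$ lies in
the radical $\rad B^X_{y,\omega}$.

\begin{dfn}\label{def:twd}
For a regular decomposition $y=\sum y_i$ set
$$K_i=\bigcap_{\omega\in(T_yJ)^\perp}\rad B^{X_i}_{y_i,\omega}.$$
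The decomposition is \emph{ordinary} if $K_i=\C y_i\neq T_{y_i}X_i$ for every
$i$. A cone $X$ is \emph{not $h$-twd} (tangentially weakly defective) if $h$
general points of $X$ give an ordinary decomposition.
\end{dfn}

The space $K_i$ is the Zariski tangent space at $y_i$ to the scheme along which
$T_yJ$ is tangent to $X_i$. So this is the infinitesimal form of the notion
introduced in \cite{CO}.

\medskip

Next we fix the language of frameworks. Throughout, $p\geq3$ is an integer and
$q=p-1$. Graphs are finite, simple, and without isolated vertices. For a graph
$G=(V,E)$ on $n$ vertices we choose an orientation and set $\Delta_eu=u_i-u_j$,
for $e=ij$ and $u\in\C^V$. The image of $\Delta:\C^V\to\C^E$ is the cut space
$\Cut(G)$.

A \emph{framework} $(G,x)$ in $\ell_p^d$ is given by a placement $x:V\to\R^d$.
We denote by $x^1,\dots,x^d\in\R^V$ its coordinates. It is \emph{generic} if the
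$dn$ numbers $x_i^k$ are algebraically independent over $\Q$. Two placements are
\emph{congruent} if they differ by an isometry of $\ell_p^d$, that is by a
translation and a signed permutation of the coordinates.

\begin{dfn}
A framework $(G,x)$ is \emph{globally rigid} if every placement of $G$ in
$\ell_p^d$ with the same edge lengths is congruent to $x$. It is
\emph{reconstructible} if, for every framework $(H,x')$ in $\ell_p^d$ with at
most $n$ vertices, every length preserving bijection $E(G)\to E(H)$ is induced
by an isomorphism $\psi:G\to H$ such that $x'\circ\psi$ is congruent to $x$.
\end{dfn}

Given signs $\varepsilon^k_e=\pm1$, for $e\in E$ and $1\leq k\leq d$, let
$$\varphi_k:\C^V\to\C^E,\qquad
\varphi_k(u)=\big(\varepsilon_e^k(\Delta_eu)^p\big)_{e\in E},$$
and let $X_k$ be the closure of the image of $\varphi_k$. For a complex
placement $x$ set $\Phi(x)=\sum_k\varphi_k(x^k)$. To a real framework we attach
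signs such that $\varepsilon_e^k(\Delta_ex^k)^p=|\Delta_ex^k|^p$, all equal to
$1$ if $p$ is even. Then $\Phi(x)$ is the vector of the $p$-th powers of the
edge lengths.

\begin{dfn}
For $\omega\in(\C^E)^*$ let $f^k_\omega=\omega\circ\varphi_k$. We call $\omega$
a \emph{stress} of $x$ if $\nabla f_\omega^k(x^k)=0$ for every $k$. In this case
we denote by $\Omega^k$ the Hessian matrix of $f_\omega^k$ at $x^k$. Its kernel
contains the constant vector $\one$ and, by Euler's formula, $x^k$. We say that
$(G,x)$ satisfies the \emph{stress condition} if $n\geq3$ and some stress has
$\rk\Omega^k=n-2$ for every $k$.
\end{dfn}

For a real framework $\Omega^k$ is the Laplacian of $G$ with weights
$pq\,\omega_e|\Delta_ex^k|^{p-2}$. The condition was introduced in \cite{ST}, for
$p$ even, as an analogue of the Euclidean one of Connelly, \cite{Co}. The stresses
form a vector space defined over $\R$. Hence it is enough to check the condition
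for one $k$ at a time, and complex stresses may be used.

\begin{rmk}\label{rmk:graphs}
We use two facts on cycle matroids, see \cite[Chapters 4 and 5]{Ox}.
\begin{itemize}
\item[a)] A graph with $n\geq3$ is $2$-connected if and only if $\Cut(G)$ does
not split as a direct sum along a nontrivial partition of $E$. In this case a
diagonal matrix preserving $\Cut(G)$ is scalar, for otherwise its eigenspaces
would give a splitting.
\item[b)] (Whitney) If $G$ is $3$-connected, every isomorphism between the cycle
matroids of $G$ and of a graph $H$ is induced by an isomorphism of graphs.
\end{itemize}
\end{rmk}

\section{Relation between a join and its summands}\label{sec:main}

We first compute how the second fundamental form of a join varies along the span
of a decomposition. The study of this variation along the fibers of a Gauss map
is classical, see \cite{GH}.

\begin{lem}\label{lem:hessian}
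Let $y=\sum y_i$ be a regular decomposition in $J=X_1+\dots+X_h$, let $T=T_yJ$
and $\omega\in T^\perp$. For $t\in\C^h$ close to $(1,\dots,1)$ the point
$y(t)=\sum t_iy_i$ is smooth on $J$, with tangent space $T$. Moreover, for
$v_i,w_i\in T_{y_i}X_i$,
$$B^J_{y(t),\omega}\Big(\sum v_i,\sum w_i\Big)
=\sum t_i^{-1}B^{X_i}_{y_i,\omega}(v_i,w_i).$$
In particular
\begin{equation}\label{eq:eigen}
B^J_{y(t),\omega}(v,w)=t_i^{-1}B^J_{y,\omega}(v,w)
\qquad\text{for } v\in T_{y_i}X_i,\ w\in T.
\end{equation}
\end{lem}

\begin{proof}
Smoothness is an open condition. The space $T_{y(t)}J$ contains every
$T_{t_iy_i}X_i=T_{y_i}X_i$, so it equals $T$. The pull back of $\omega$ to
$X_1\times\dots\times X_h$ by the sum map is $\sum\omega_{|X_i}$. Its Hessian at
$(t_1y_1,\dots,t_hy_h)$ is the direct sum of the forms $B^{X_i}_{t_iy_i,\omega}$.
We conclude by Equation~(\ref{eq:scale}).
\end{proof}

\begin{lem}\label{lem:radical}
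Assume in addition that the decomposition is ordinary. Then:
\begin{itemize}
\item[i)] a vector lying in $\rad B^J_{y,\omega}$ for every $\omega\in T^\perp$
is a linear combination of the $y_i$,
\item[ii)] $T=\bigoplus T_{y_i}X_i$, and in particular the $y_i$ are linearly
independent.
\end{itemize}
\end{lem}

\begin{proof}
If $\sum v_i$ lies in all the radicals, Lemma~\ref{lem:hessian} gives
$v_i\in K_i=\C y_i$. This proves i). It also shows that any relation
$\sum v_i=0$ has the form $\sum c_iy_i=0$. For such a relation and small $s$,
the choice $t_i=1+sc_i$ gives $y(t)=y$. Since $K_i\neq T_{y_i}X_i$, there are
$\omega$ and $v,w\in T_{y_i}X_i$ with $B^J_{y,\omega}(v,w)\neq0$. Then
Equation~(\ref{eq:eigen}) forces $t_i=1$, that is $c_i=0$.
\end{proof}

We can now compare two presentations of the same join. No assumption is made on
the contact loci of the second one.

\begin{thm}\label{thm:join}
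Let $J=X_1+\dots+X_h=Y_1+\dots+Y_k$, and let
$$y=y_1+\dots+y_h=z_1+\dots+z_k$$
be regular decompositions with $y_i\in X_i$ and $z_j\in Y_j$. Assume that the
first one is ordinary. Then there is a partition $I_1,\dots,I_k$ of
$\{1,\dots,h\}$ into nonempty sets such that $z_j=\sum_{i\in I_j}y_i$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:hessian}, applied to the second decomposition, $z_j$ lies in
$\rad B^J_{y,\omega}$ for every $\omega$. By Lemma~\ref{lem:radical} we may
write $z_j=\sum_ic_{ij}y_i$, and $\sum_jc_{ij}=1$ for each $i$. For $s\in\C^k$
close to $(1,\dots,1)$ consider the point
$$y_s=\sum_js_jz_j=\sum_it_iy_i,\qquad t_i=\sum_jc_{ij}s_j.$$
Fix $i$. Choose $\omega$ and $v\in T_{y_i}X_i$ with
$v\notin\rad B^J_{y,\omega}$. The spaces $T_{z_j}Y_j$ span $T_yJ$, so there are
an index $j$ and $w\in T_{z_j}Y_j$ with $B^J_{y,\omega}(v,w)\neq0$. Applying
Equation~(\ref{eq:eigen}) to both decompositions we get
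$$t_i^{-1}B^J_{y,\omega}(v,w)=B^J_{y_s,\omega}(v,w)
=s_j^{-1}B^J_{y,\omega}(v,w).$$
Hence $t_i=s_j$ identically in $s$. This means that $c_{ij}=1$ and $c_{ij'}=0$
for $j'\neq j$. The sets $I_j=\{i\mid c_{ij}=1\}$ are nonempty because
$z_j\neq0$.
\end{proof}

\begin{cor}\label{cor:torelli}
Let $X$ be a cone that is not $h$-twd. If $\Sec_h(X)=\Sec_k(Y)$ then $k$ divides
$h$ and $Y=\Sec_{h/k}(X)$.
\end{cor}

\begin{proof}
Fix a countable algebraically closed field of definition for $X$ and $Y$. A
generic point of the secant variety is the image of a generic point $(y_i)$ of
$X^h$, and also of a generic point $(z_j)$ of $Y^k$. By Theorem~\ref{thm:join}
the point $z_j$ is generic both in $Y$ and in $\Sec_{|I_j|}(X)$, so these cones
coincide. By ii) in Lemma~\ref{lem:radical} their dimension is $|I_j|\dim X$.
Therefore all the $I_j$ have the same size.
\end{proof}

\begin{rmk}
In particular $X$ and $\Sec_h(X)$ have the same linear symmetries. Results of
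this kind are proved in \cite{GHL} for varieties of tensors, and in \cite{BDGMM}
at the level of Lie algebras.

Theorem~\ref{thm:join} says nothing about Euclidean frameworks with $d\geq2$.
For $p=2$ the matrices $\Omega^k$ coincide and their kernel contains all the
$x^k$, so the decomposition is never ordinary.
\end{rmk}

\section{Application to frameworks in $\ell_p$ spaces}\label{sec:application}

We begin with the translation of the stress condition.

\begin{lem}\label{lem:dictionary}
Let $(G,x)$ be a generic framework in $\ell_p^d$ and $J=X_1+\dots+X_d$. Then
$\Phi(x)$ is a generic point of $J$ over $\Q$, and the decomposition
$\Phi(x)=\sum\varphi_k(x^k)$ is regular. If the stress condition holds then $G$
is $2$-connected, the decomposition is ordinary, and $\dim J=d(n-1)$.
\end{lem}

\begin{proof}
All the maps are defined over $\Q$. This gives the first assertion, and it shows
that $d\varphi_k$ maps onto the tangent space of $X_k$ at $y_k=\varphi_k(x^k)$.
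So the stresses are the elements of $(T_{\Phi(x)}J)^\perp$, and $\Omega^k$ is the
pull back of $B^{X_k}_{y_k,\omega}$.

Assume the stress condition. If $\Cut(G)$ splits along a partition of $E$, then
$f^k_\omega$ is a sum of two forms in separate variables. By Euler's formula for
each of them, the kernel of $\Omega^k$ has dimension at least three. Hence $G$ is
$2$-connected. Then $\ker d\varphi_k=\C\one$, $\dim X_k=n-1\geq2$, and
$K_k=\C y_k$. The dimension of $J$ is given by Lemma~\ref{lem:radical}.
\end{proof}

The next lemma will prevent several coordinates from merging into one.

\begin{lem}\label{lem:kummer}
Let $(G,x)$ be a generic framework in $\ell_p^r$, with $r\geq2$, and let $L_e$
be its edge lengths. Then each $L_e$ has degree $p$ over the field
$\overline{\Q}(x)(L_f\mid f\neq e)$.
\end{lem}

\begin{proof}
We regard the $x_i^k$ as indeterminates. The polynomial
$g_e=L_e^p=\sum_k\varepsilon_e^k(\Delta_ex^k)^p$ is a diagonal form in at least
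two variables, so it is squarefree. For $f\neq e$ the linear forms $\Delta_e$ and
$\Delta_f$ are independent, so $g_e$ and $g_f$ are coprime. Consider the
valuation of $\overline{\Q}(x)$ given by an irreducible factor of $g_e$. The
$L_f$ with $f\neq e$ are roots of units, hence they generate an extension that
is unramified at this valuation. Over this extension $T^p-g_e$ is an Eisenstein
polynomial.
\end{proof}

\begin{thm}\label{thm:sufficient}
Let $p\geq3$ and let $(G,x)$ be a generic framework in $\ell_p^d$ that satisfies
the stress condition. Let $(H,x')$ be a framework in $\ell_p^{d'}$ with $n'$
vertices, and let $E(G)\to E(H)$ be a length preserving bijection. Assume that
\begin{itemize}
\item[a)] either $x'$ is generic,
\item[b)] or $d'(n'-1)\leq d(n-1)$.
\end{itemize}
Then $d'=d$, $n'=n$, and the bijection is an isomorphism of cycle matroids. After
an isometry and a suitable orientation of $H$, corresponding edges are equal as
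vectors of $\R^d$.

In particular $(G,x)$ is globally rigid, and it is reconstructible if $G$ is
$3$-connected.
\end{thm}

\begin{proof}
We identify the two edge sets, and we mark with a prime the objects attached to
$(H,x')$. Let $y=\Phi(x)=\Phi'(x')$. By Lemma~\ref{lem:dictionary} the field
$\Q(y)$ has transcendence degree $d(n-1)$. The entries of $y$ are polynomials
over $\Q$ in the $d'(n'-1)$ coordinates of the points $x'_i-x'_{i_0}$, for a fixed
vertex $i_0$. In case b) these coordinates are therefore algebraically
independent, and a translate of $x'$ is generic. So we may assume a).

The joins $J$ and $J'$ are defined over $\Q$ and have the same generic point
$y$, hence $J=J'$. Theorem~\ref{thm:join} gives a partition $I_1,\dots,I_{d'}$ of
$\{1,\dots,d\}$ such that
$$|\Delta'_e{x'}^j|^p=\sum_{k\in I_j}|\Delta_ex^k|^p
\qquad\text{for all } e \text{ and } j.$$
The graph $H$ contains a cycle. Otherwise $J'=\C^E$, and $x$ would have no nonzero
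stress. Along this cycle a signed sum of the numbers $|\Delta'_e{x'}^j|$
vanishes. These numbers are edge lengths of the generic framework
$(G,(x^k)_{k\in I_j})$, so Lemma~\ref{lem:kummer} forces $|I_j|=1$.

Thus $d'=d$. After a permutation of the coordinates there are diagonal matrices
$\eta^k$, with diagonal entries $\pm1$, such that
$$\Delta'{x'}^k=\eta^k\Delta x^k.$$
By genericity $\Cut(G)$ is the smallest subspace defined over $\Q$ that contains
$\Delta x^k$, and likewise for $H$. Therefore $\Cut(H)=\eta^k\Cut(G)$, and the two
cycle matroids agree. Since $G$ is $2$-connected, so is $H$, and $n'=n$. Orient
$H$ so that $\eta^1$ is the identity. Then every $\eta^k$ preserves $\Cut(G)$, and
it is scalar by a) in Remark~\ref{rmk:graphs}. After changing the sign of some
coordinates we have $\Delta'{x'}^k=\Delta x^k$ for every $k$.

If the bijection is induced by an isomorphism of graphs, we may take $H=G$ with
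the same orientation. Then all the $\eta^k$ are scalar, and $x'$ is congruent to
$x$. This proves global rigidity. If $G$ is $3$-connected such an isomorphism
exists by b) in Remark~\ref{rmk:graphs}.
\end{proof}

To replace the stress condition with global rigidity we need a converse. It is
conjectured in \cite{ST}, and proved there for $d=2$. We adapt the parity
argument of Gortler, Healy and Thurston, \cite{GHT}. In place of their linear
space of frameworks we use a product of contact loci, whose join is a linear
space as in \cite{CC1} and \cite{CC2}.

\begin{pro}\label{pro:necessary}
Let $p\geq4$ be even. A generic globally rigid framework $(G,x)$ in $\ell_p^d$,
with $n\geq3$, satisfies the stress condition.
\end{pro}

\begin{proof}
The graph $G$ is connected. We work in $U=\C^V/\C\one$, and we write $\varphi$ and
$f_\omega$, since these do not depend on $k$. The globally rigid placements form
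a semialgebraic set defined over $\Q$. As $x$ is generic, all the real placements
close to $x$ are globally rigid. The rank of $d\Phi$ is constant near $x$, and $x$
is isolated in its real fiber, so $d\Phi_x$ is injective on $U^d$.

Let $S$ be the set of pairs $(u,\omega)$ such that $d\Phi_u$ is injective and
$\omega$ is a stress of $u\in U^d$. It is a vector bundle over an open subset of
$U^d$, and $\dim S=|E|$. On a dense open subset of $S$, defined over $\Q$, the
kernel of $\Omega^k$ in $U$ has constant dimension $\gamma$. By symmetry $\gamma$
does not depend on $k$. Choose a real $\omega$ such that $(x,\omega)$ lies in this
subset. We assume that $\gamma\geq2$ and we seek a contradiction.

Let $\pi(u,\omega)=\omega$. The kernel of $d\pi$ is $\bigoplus_k\ker\Omega^k$. So,
near $(x,\omega)$, the map $\pi$ is a submersion onto a manifold $Y$ of codimension
$d\gamma$, with fibers of dimension $d\gamma$. The fiber through $(x,\omega)$ is
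locally the $d$-th power of the critical locus of $f_\omega$. The critical scheme
has a Zariski tangent space of dimension $\gamma$ at each $x^k$. Hence it is
smooth of dimension $\gamma$ there. Let $\Gamma_k$ be its unique component through
$x^k$. It is a cone defined over $\R$.

By Euler's formula $\omega(\varphi(u^k))=0$ on $S$. Differentiating, and using the
stress equations, we get $\dot\omega(\varphi(u^k))=0$ for every tangent vector
$(\dot u,\dot\omega)$ to $S$ at $(u,\omega)$. It follows that each
$\varphi(\Gamma_k)$ lies in
$$\Lambda=(T_\omega Y)^\perp,$$
a linear space of dimension $d\gamma$ defined over $\R$. We obtain a morphism
$$\Phi:M=\Gamma_1\times\dots\times\Gamma_d\longrightarrow\Lambda$$
that is \'etale at $x$. It is proper on real points, because $p$ is even and $G$
is connected.

Let $\Sigma$ be the group of the signed permutations that preserve $M$. A point of
$M$ with nontrivial stabilizer has $u^k=0$ for some $k$, or $u^k=\pm u^l$ for some
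$k\neq l$. Such points form a set of codimension at least $\gamma\geq2$. Since $M$
is irreducible, the points of $\Lambda$ with infinite fiber also lie in
codimension at least two. Let $L\subset\Lambda(\R)$ be a general line passing
close to $\Phi(x)$, and let $C=\Phi^{-1}(L)\cap M(\R)$. Then $C$ is a real
algebraic curve on which $\Sigma$ acts freely, and $C\to L$ is proper with finite
fibers.

The cardinality of these fibers is a multiple of $|\Sigma|$, and it is locally
constant outside finitely many points of $L$. Let $m_-$ and $m_+$ be its values on
the two sides of one of them. Then $m_-+m_+$ is the number of half-branches of $C$
centered in the special fiber. A real algebraic curve has an even number of
half-branches at each point, \cite[Section 9.5]{BCR}. Hence $2|\Sigma|$ divides
$m_-+m_+$, and the parity of the number of $\Sigma$-orbits in a general fiber is
constant along $L$. This number is even, since $L$ contains an interval of vectors
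with a negative entry.

So there are a real $x'\in M$ close to $x$ and a real $x''\in M\setminus\Sigma x'$
with the same edge lengths. They are not congruent. Indeed $\pm{x'}^l\in\Gamma_k$
implies $\Gamma_l=\Gamma_k$, so a signed permutation that sends $x'$ into $M$
belongs to $\Sigma$. This contradicts the global rigidity of $x'$.
\end{proof}

\begin{thm}\label{thm:even}
Let $p\geq4$ be even, $d\geq2$ and $n\geq3$. A generic framework $(G,x)$ in
$\ell_p^d$ is reconstructible if and only if it is globally rigid and $G$ is
$3$-connected.
\end{thm}

\begin{proof}
The conditions are sufficient by Proposition~\ref{pro:necessary} and
Theorem~\ref{thm:sufficient}.

Assume that $(G,x)$ is reconstructible. Then only finitely many congruence classes
of placements of $G$ have the lengths of $x$, so $G$ is connected. An automorphism
of a connected graph with $n\geq3$ that fixes every edge is the identity. Hence
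$(G,x)$ is globally rigid. By Proposition~\ref{pro:necessary} and
Lemma~\ref{lem:dictionary}, $G$ is $2$-connected and $|E|>d(n-1)$. In particular
$n\geq5$.

Suppose that $V\setminus\{u,v\}$ splits into nonempty sets $A$ and $B$ with no edge
between them. Let $H$ be obtained by exchanging $u$ and $v$ in all the edges that
meet $B$. Set $x'_b=x_u+x_v-x_b$ for $b\in B$, and leave the other points fixed.
The natural bijection of the edges preserves the lengths. Since $G$ is
$2$-connected there are edges $ua$ and $ub$ with $a\in A$ and $b\in B$. Their images
$ua$ and $vb$ are disjoint, so the bijection is not induced by an isomorphism. This
contradiction shows that $G$ is $3$-connected.
\end{proof}

The known results on labeled lengths now give explicit criteria.

\begin{cor}
Let $p\geq4$ be even, $d\geq 2$, and let $(G,x)$ be a generic framework in
$\ell_p^d$ with $n\geq3$.
\begin{itemize}
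\item[i)] For $d=2$ it is reconstructible if and only if $G$ is $3$-connected and
$G-e$ contains two edge-disjoint spanning trees for every edge $e$.
\item[ii)] It is reconstructible if $G$ is $3$-connected and generically locally
rigid in $\ell_p^{d+1}$.
\item[iii)] It is reconstructible asymptotically almost surely if $G$ is the
Erd\H{o}s--R\'enyi process stopped when the minimum degree reaches $d+1$.
\end{itemize}
\end{cor}

\begin{proof}
We combine Theorem~\ref{thm:even} with three results of \cite{ST}. In $\ell_p^2$ a
generic framework is globally rigid if and only if $G$ is $2$-connected and every
$G-e$ contains two edge-disjoint spanning trees. A $2$-connected graph that is
locally rigid in $\ell_p^{d+1}$ is generically globally rigid in $\ell_p^d$. The
graph in iii) is asymptotically almost surely generically globally rigid in
$\ell_p^d$. It is also asymptotically almost surely $(d+1)$-connected, by
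\cite{BT}.
\end{proof}

The exponent can be read from the lengths as well.

\begin{cor}
Let $p,p'\geq4$ be even and $d,d'\geq2$. Assume that two generic globally rigid
frameworks in $\ell_p^d$ and $\ell_{p'}^{d'}$, with at least three vertices, have
the same unlabeled lengths. Then $p=p'$ and $d=d'$.
\end{cor}

\begin{proof}
Let $(G,x)$ be the first framework, $X=X_1$, and $y=(L_e^p)_e$. Fix an edge $e$ and
a primitive $p'$-th root of unity $\zeta$. By Lemma~\ref{lem:kummer}, applied to
the second framework, there is a field automorphism over $\overline{\Q}$ that sends
$L_e$ to $\zeta L_e$ and fixes the other lengths. Let $\delta$ be the diagonal
matrix with entry $\zeta^p$ at $e$ and $1$ elsewhere. Both $y$ and $\delta y$ are
generic points of $\Sec_d(X)$, hence $\Sec_d(\delta X)=\Sec_d(X)$. The cone $X$ is
not $d$-twd by Proposition~\ref{pro:necessary} and Lemma~\ref{lem:dictionary}. So
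Corollary~\ref{cor:torelli} gives $\delta X=X$.

The preimage of $X$ under the coordinatewise $p$-th power is the union of the
images of $\Cut(G)$ under diagonal matrices of $p$-th roots of unity. Therefore some
diagonal $p$-th root of $\delta$ preserves $\Cut(G)$. By a) in
Remark~\ref{rmk:graphs} the matrix $\delta$ is scalar, so $\zeta^p=1$ and $p'$
divides $p$. By symmetry $p=p'$, and then $d=d'$ by Theorem~\ref{thm:sufficient}.
\end{proof}

Finally we turn to complete graphs, for every integer $p\geq3$. When $p$ is odd the
signs $\varepsilon^k_e$ depend on the framework. We therefore fix arbitrary signs
and work with complex placements. A change of orientation only changes the signs.

We call a placement \emph{rigid} if $d\Phi$ has rank $d(n-1)$ there. Equivalently,
for any $b^1,\dots,b^d\in\C^V$, each with sum zero, there is an $\omega$ such that
$\nabla f^k_\omega(x^k)=b^k$ for all $k$. The rigidity of $K_{2d}$ in $\ell_p^d$ is
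due to \cite{DKN}. We follow their induction, which adds two vertices at a time, in
a form that is valid for all signs.

\begin{lem}\label{lem:rigid}
For $d\geq1$, $n\geq2d$ and any signs, a general placement of $K_n$ in $\C^d$ is
rigid.
\end{lem}

\begin{proof}
Consider a new vertex at $z\in\C^d$, joined to $m\geq d$ points $a_j$. For general
$(a,z)$ the $d$ vectors $(\varepsilon_j^k(z_k-a_j^k)^q)_j$ are independent, and then
the new vertex preserves rigidity. So we may assume $n=2d$. The graph $K_{2d}$ has
$d(n-1)$ edges, and we need a placement without nonzero stresses. This is clear for
$d=1$.

Let $d\geq2$, and write $K_{2d}$ as $H=K_{2d-2}$ together with two vertices $v$ and
$w$. Let $a$ be a general placement of $H$. By induction $(a^2,\dots,a^d)$ has no
nonzero stress. Place $v$ at $(T,0,\dots,0)$ and $w$ at $(2T,1,\dots,1)$. Suppose
that there is a nonzero stress $\omega$ for every $T$. Let $\omega_H$ be its
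restriction to $H$, and set
$$\mu_j=T^q\omega_{vj},\qquad \nu_j=T^q\omega_{wj},\qquad \rho=T^q\omega_{vw}.$$
Normalize $(\omega_H,\mu,\nu,\rho)$ to have norm one, and pass to a limit along a
sequence $T\to\infty$.

In the limit, the equations at the vertices of $H$ in the coordinates $k\geq2$ say
that $\omega_H$ is a stress of $(a^2,\dots,a^d)$. So $\omega_H=0$. The equations in
the first coordinate then give $\nu_j=\pm2^{-q}\mu_j$ and $\rho=\sum\pm\mu_j$. The
remaining equations at $v$ and $w$ are
$$\sum_j\pm(a_j^k)^q\mu_j\pm\rho=0,\qquad
\sum_j\pm(a_j^k-1)^q\mu_j\pm2^q\rho=0,\qquad 2\leq k\leq d,$$
with signs independent of $a$. This is a square linear system in $\mu$. If its
determinant is a nonzero polynomial in $a$, then the limit vector vanishes, which is
absurd.

Split $V(H)$ into pairs indexed by $k=2,\dots,d$. Let $a^k$ take the values $A_k$ and
$B_k$ on the $k$-th pair, and $0$ elsewhere. In the two equations of index $k$, the
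minor on the $k$-th pair is
$$\pm A_k^q(B_k-1)^q\pm B_k^q(A_k-1)^q+(\text{terms of degree at most } q).$$
It has degree at least $2q-1>q$. Every other $2\times2$ minor of these two equations
has degree at most $q$. So in the Laplace expansion the product of the displayed
minors has larger degree than all the other terms, and the determinant is not zero.
\end{proof}

\begin{lem}\label{lem:complete}
For $d\geq1$, $n\geq2d+1$ and any signs, a general placement of $K_n$ in $\C^d$
satisfies the stress condition.
\end{lem}

\begin{proof}
Let $d=1$. A symmetric matrix with kernel $\langle\one,x^1\rangle$ is a weighted
Laplacian of $K_n$. Hence it is the Hessian of some $f^1_\omega$ at $x^1$, and
$\omega$ is a stress by Euler's formula.

Let $d\geq2$ and fix a coordinate $l$. After renumbering we may assume $l\neq1$. The
stresses form a vector bundle over the irreducible set of rigid placements. So it is
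enough to find one rigid placement with a stress such that $\rk\Omega^l\geq n-2$.

Write $K_n$ as $H=K_m$ together with a vertex $v$, where $m=n-1\geq2d$. Let $a$ be a
general placement of $H$. It is rigid by Lemma~\ref{lem:rigid}. Let $R$ be the space
of stresses of $(a^2,\dots,a^d)$. By induction, the Hessian of $f^l_\omega$ at $a^l$
has rank $m-2$ for general $\omega\in R$. Place $v$ at $(1/\tau,z_2,\dots,z_d)$, and
define vectors of $\C^m$ by
$$t_1=\big(\varepsilon_j^1(1-\tau a_j^1)^q\big)_j,\qquad
t_k=\big(\varepsilon_j^k(z_k-a_j^k)^q\big)_j\quad(k\geq2).$$
Give weights $\omega$ to the edges of $H$ and $\tau^q\mu_j$ to the edges $vj$. With
$*$ denoting the entrywise product, the stress equations are
\begin{gather}
\mu\cdot t_k=0\quad(1\leq k\leq d),\label{eq:atv}\\
\nabla f^1_\omega(a^1)=p\,\mu*t_1,\qquad
\nabla f^k_\omega(a^k)=p\,\tau^q\mu*t_k\quad(k\geq2).\label{eq:atH}
\end{gather}

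These equations make sense at $\tau=0$, and we solve them there first. Let
$t_k'=\partial t_k/\partial z_k$. For general $(a,z)$ and each $k\geq2$, the vectors
$t_1,\dots,t_d,t_k'$ are independent. To see this, specialize $(z_k-a_j^k)_j$ to
$(1,2,0,\dots,0)$, and the other $d-2$ vectors of this kind to unit vectors in the
positions $3,\dots,d$. Then note that $t_1$ has no zero entry and $m>d$.

So we can choose $\mu$ satisfying (\ref{eq:atv}) with $\mu\cdot t_k'\neq0$ for all
$k\geq2$. Since $a$ is rigid, (\ref{eq:atH}) has a solution $\omega$, and it lies in
$R$. Now move $\omega$ slightly in $R$, so that its Hessian at $a^l$ has rank $m-2$.
Define $\mu$ by the first equation in (\ref{eq:atH}). Then $\mu\cdot t_1=0$, because
the entries of a gradient sum to zero. Each $z_k$ was a simple root of
$\mu\cdot t_k$, so a small change of $z_k$ restores (\ref{eq:atv}). The $t_k$ are
still independent, and $\mu\cdot t_l'\neq0$.

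Keep $a$ and $z$ fixed and let $\tau$ be small. The solutions of (\ref{eq:atv}) form
a space of dimension $m-d$. For each of them the right hand sides of (\ref{eq:atH})
have sum zero, so (\ref{eq:atH}) is solvable. Hence our solution extends to a
continuous family of solutions $(\omega(\tau),\mu(\tau))$. For small $\tau\neq0$ this
gives a stress of a placement of $K_n$. The placement is rigid, since $a$ is rigid and
the $t_k$ are independent.

Choose $m-2$ vertices of $H$ on which the Hessian of $f^l_{\omega(0)}$ at $a^l$ has an
invertible principal submatrix $A$. The principal submatrix of $\Omega^l$ on these
vertices and $v$ is
$$\begin{pmatrix}A+o(1)&O(\tau^q)\\
O(\tau^q)&\tau^q\big(p\,\mu\cdot t_l'+o(1)\big)\end{pmatrix}.$$
It is invertible for small $\tau\neq0$. Therefore $\rk\Omega^l\geq m-1=n-2$.
\end{proof}

We are ready to prove the first theorem of the introduction.

\begin{thm}\label{thm:points}
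Let $p\geq3$ and $d\geq2$, and let $x$ be a generic configuration of $n\geq3$ points
in $\ell_p^d$.
\begin{itemize}
\item[i)] If $n\geq2d+1$, every configuration in $\ell_p^d$ with the same unordered
list of distances is congruent to $x$, after a renumbering of the points.
\item[ii)] If $n\leq2d$, some configuration with the same distances is not congruent
to any renumbering of $x$.
\end{itemize}
\end{thm}

\begin{proof}
The open set of placements given by Lemma~\ref{lem:complete}, for the signs of $x$,
can be taken to be defined over $\Q$. So it contains $x$, and i) follows from
Theorem~\ref{thm:sufficient}.

The distances of $x$ are pairwise distinct. Hence for ii) it is enough to show that
$(K_n,x)$ is not globally rigid. Consider the map
$$F:(\R^n/\R\one)^d\to\R^{\binom n2},\qquad
F(u)=\Big(\sum_k|\Delta_eu^k|^p\Big)_e.$$
It is proper, of class $C^2$, and semialgebraic over $\Q$. If $n<2d$ the source has
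larger dimension than the target, and the fiber through $x$ is infinite.

Let $n=2d$. The dimensions agree, and $F(x)$ has algebraically independent entries by
Lemma~\ref{lem:rigid}. The signed permutations act freely outside a finite union $Z$
of linear subspaces of codimension $n-1\geq2$. Over the complement of $F(Z)$, which is
connected, $F$ induces a proper map from the quotient manifold. This map is not
surjective, so its degree modulo two is zero. The generic point $F(x)$ is a regular
value outside $F(Z)$. Hence it has a second preimage in the quotient.
\end{proof}

\begin{thebibliography}{BDGMM}

\bibitem[BDGMM]{BDGMM} B. Biaggi, J. Draisma, F. Gesmundo, A. Maraj,
M. Mi\v{s}inov\'a, \emph{Computing the continuous symmetries of a parametrized
variety}, arXiv:2607.02676.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry},
Springer, 1998.

\bibitem[BT]{BT} B. Bollob\'as, A. Thomason, \emph{Random graphs of small order},
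Ann. Discrete Math. 28 (1985), 47--97.

\bibitem[BK]{BK} M. Boutin, G. Kemper, \emph{On reconstructing $n$-point
configurations from the distribution of distances or areas}, Adv. in Appl. Math. 32
(2004), 709--735.

\bibitem[CC1]{CC1} L. Chiantini, C. Ciliberto, \emph{Weakly defective varieties},
Trans. Amer. Math. Soc. 354 (2002), 151--178.

\bibitem[CC2]{CC2} L. Chiantini, C. Ciliberto, \emph{On the dimension of secant
varieties}, J. Eur. Math. Soc. 12 (2010), 1267--1291.

\bibitem[CO]{CO} L. Chiantini, G. Ottaviani, \emph{On generic identifiability of
3-tensors of small rank}, SIAM J. Matrix Anal. Appl. 33 (2012), 1018--1037.

\bibitem[Co]{Co} R. Connelly, \emph{Generic global rigidity}, Discrete Comput. Geom.
33 (2005), 549--563.

\bibitem[CMNT]{CMNT} J. Cruickshank, F. Mohammadi, A. Nixon, S. Tanigawa,
\emph{Identifiability of points and rigidity of hypergraphs under algebraic
constraints}, arXiv:2305.18990.

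\bibitem[DHN]{DHN} S. Dewar, J. Hewetson, A. Nixon, \emph{Uniquely realisable graphs
in analytic normed planes}, Int. Math. Res. Not. (2024).

\bibitem[DKN]{DKN} S. Dewar, D. Kitson, A. Nixon, \emph{Which graphs are rigid in
$\ell_p^d$?}, J. Global Optim. 83 (2022), 49--71.

\bibitem[GGJ]{GGJ} D. Garamv\"olgyi, S. J. Gortler, T. Jord\'an, \emph{Globally rigid
graphs are fully reconstructible}, Forum Math. Sigma 10 (2022), e51.

\bibitem[GHL]{GHL} F. Gesmundo, Y. I. Han, B. Lovitz, \emph{Linear preservers of
secant varieties and other varieties of tensors}, preprint, 2024.

\bibitem[GHT]{GHT} S. J. Gortler, A. D. Healy, D. P. Thurston, \emph{Characterizing
generic global rigidity}, Amer. J. Math. 132 (2010), 897--939.

\bibitem[GTT]{GTT} S. J. Gortler, L. Theran, D. P. Thurston, \emph{Generic unlabeled
global rigidity}, Forum Math. Sigma 7 (2019), e21.

\bibitem[GH]{GH} P. Griffiths, J. Harris, \emph{Algebraic geometry and local
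differential geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), 355--452.

\bibitem[KP]{KP} D. Kitson, S. C. Power, \emph{Infinitesimal rigidity for
non-Euclidean bar-joint frameworks}, Bull. Lond. Math. Soc. 46 (2014), 685--697.

\bibitem[Ox]{Ox} J. Oxley, \emph{Matroid theory}, second edition, Oxford University
Press, 2011.

\bibitem[ST]{ST} T. Sugiyama, S. Tanigawa, \emph{Generic global rigidity in
$\ell_p$-space and the identifiability of the $p$-Cayley-Menger varieties},
arXiv:2402.18190.

\end{thebibliography}

\end{document}
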